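\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\Diffb{\operatorname{Diff}_+^{1+\mathrm{bv}}}
\newcommand\Cbv{C^{1+\mathrm{bv}}}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\supp{supp}

\title[A short proof of unsmoothability]{A short proof of unsmoothability for group actions on compact one--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baik, Kim and Koberda that the right-angled Artin group $A(P_4)$, and hence every finite index subgroup of a mapping class group of complexity at least two, has no faithful $\Cbv$ action on a compact one--manifold. The proof also yields the stronger theorem of Kim and Koberda for $(F_2\times\Z)*\Z$, together with their $abt$--Lemma. The Two Jumps Lemma and the analysis of supports in the earlier proofs are replaced by one application of the Mean Value Theorem to a word of sixteen letters.
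\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $M$ be a nonempty compact one--manifold, not necessarily connected. We write $\Diffb(M)$ for the group of orientation--preserving $C^1$ diffeomorphisms $f$ of $M$ such that $f'$ has bounded variation. A connected orientable surface $S$ with genus $g$, with $n$ marked points and with $b$ boundary circles has \emph{complexity}
\[c(S)=3g-3+n+b,\]
and its mapping class group is denoted by $\Mod(S)$. A group \emph{virtually embeds} into another if one of its finite index subgroups embeds. Our purpose is to give a simple proof of the following result.

\begin{thm}[Baik--Kim--Koberda~\cite{BKK}]\label{t:mod}
The group $\Mod(S)$ virtually embeds into $\Diffb(M)$ exactly when $c(S)\le1$.
\end{thm}

The obstruction is the right-angled Artin group on the path with four vertices,
\[A(P_4)=\form{v_1,v_2,v_3,v_4\mid [v_1,v_2]=[v_2,v_3]=[v_3,v_4]=1},\]
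or already its subgroup $(F_2\times\Z)*\Z$. Here $F_2$ is free of rank two, and $[f,g]=fgf^{-1}g^{-1}$.

\begin{thm}[\cite{BKK} for the first group, \cite{KK} for the second]\label{t:main}
Neither $A(P_4)$ nor $(F_2\times\Z)*\Z$ virtually embeds into $\Diffb(M)$.
\end{thm}

For a homeomorphism $f$ of $M$, let $\Fix f$ be its set of fixed points and put $\supp f=M\setminus\Fix f$. The new ingredient of our proof is an explicit local relation.

\begin{lem}[Longest Jump Lemma]\label{l:jump}
Let $M$ be connected, and let $a,b,c,d\in\Diff^1_+(M)$ satisfy
\begin{equation}\label{e:disj}
\supp a\cap\supp b=\varnothing=\supp c\cap\supp d.
\end{equation}
Then $[[a,c],[b,d]]$ is the identity in a neighborhood of each common fixed point of $a,b,c,d$.
\end{lem}

The idea is as follows. Given $x$ near a common fixed point, consider the generator that moves $x$ farthest, say $a$. Since $a'$ is close to $1$, a bounded number of jumps of that size cannot carry $x$ out of $\supp a$. Hence $b$ acts trivially all along the way, and the commutator collapses.

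In Section~\ref{s:alg} we reduce both theorems to the case of $(F_2\times\Z)*\Z$. Section~\ref{s:dyn} contains two lemmas from classical dynamics. The first supplies diffeomorphisms satisfying~\eqref{e:disj}, and the second turns a relation near the common fixed points into a global relation. We prove Lemma~\ref{l:jump} in Section~\ref{s:jump}, and conclude in Section~\ref{s:proof}.

Besides basic facts on amalgams and their trees~\cite{Serre}, the proof of Theorem~\ref{t:main} quotes only the theorems of H\"older, Denjoy and Kopell. The earlier proofs also rely on these three results.

\subsection{Notes and references}

\subsubsection{Earlier proofs}
The proof in~\cite{BKK} studies how the components of the supports of the four generators of $A(P_4)$ overlap. Using successive conjugations, it shows that a faithful action has infinitely many chains of such components. These are then excluded by a derivative estimate, the Two Jumps Lemma.

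The simplest earlier proof known to us is that of Kim and Koberda~\cite{KK}; see also their monograph~\cite{KKbook}. It rests on the \emph{$abt$--Lemma}: for connected $M$, elements $a,b,t\in\Diff^1_+(M)$ with $\supp a\cap\supp b=\varnothing$ never generate a copy of $\Z^2*\Z$. The hard part of that lemma is to find a nontrivial element which is the identity near the global fixed points. In~\cite{KK} this is done by combining a series of estimates on supports of commutators with the Two Jumps Lemma. Lemma~\ref{l:jump} replaces this entire step. Its proof follows a single point, and never refers to components of supports or to their arrangement.

\subsubsection{Sources of the argument}
The overall plan, from disjoint supports to a compactly supported element and then to a contradiction, is that of~\cite{KK}. So are the subgroup used in Lemma~\ref{l:p4} and the device of discarding a generator when there is no global fixed point~\cite[Lemma 3.4]{KK}. Lemma~\ref{l:disj} combines the Disjointness Condition of~\cite{BKK} with the Abelian Criterion of Farb and Franks~\cite{FF1}, as in~\cite[Section 2]{KK}. Lemma~\ref{l:global} is a form of the displacement argument of Brin and Squier~\cite{BS}; compare~\cite[Lemma 3.3]{KK}. We avoid the inductive construction in the latter by means of elements with cyclic centralizers, which were used in~\cite{BKK} to pass to a connected manifold.

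Measuring all displacements against the largest one is the idea behind Thurston's Stability Theorem~\cite{Thurston}; see also Bonatti~\cite{Bonatti}. The commutator in Lemma~\ref{l:jump} is a standard Brunnian word, meaning that it becomes trivial when any one generator is erased. Our contribution is to observe that these two ideas together give the required element at once.

\subsubsection{Lower regularity}
Bounded variation is used only in Lemma~\ref{l:disj}. It cannot simply be dropped, because right-angled Artin groups have faithful $C^1$ actions on $M$~\cite{FF3}. The rest of our argument takes place in class $C^1$, and reproves the $abt$--Lemma (Remark~\ref{r:abt}). That lemma is also an ingredient in the work of Kim, Koberda and Rivas on actions with H\"older continuous derivatives~\cite{KKR}.

\section{Free products, right-angled Artin groups and mapping class groups}\label{s:alg}

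Put $\Lambda=(F_2\times\Z)*\Z$. For each $N\ge1$, the $N$th powers of the four standard generators of $\Lambda$ generate a copy of $\Lambda$. Consequently, \emph{if a group contains a copy of $\Lambda$, then so does each of its finite index subgroups}. In view of the next lemma, Theorem~\ref{t:main} amounts to the assertion that $\Lambda$ does not embed into $\Diffb(M)$.

\begin{lem}\label{l:p4}
The group $A(P_4)$ contains a copy of $\Lambda$.
\end{lem}

\begin{proof}
The group $A(P_4)$ is the HNN extension of $P=\form{v_1,v_3}\times\form{v_2}\cong F_2\times\Z$ in which the stable letter $v_4$ centralizes $v_3$. So $P$ and $v_4Pv_4^{-1}$ generate their amalgamated product over $\form{v_3}$. The second factor contains $\form{v_3}*\form{t}$, where $t=v_4v_1v_4^{-1}$. Hence
\[\form{P,t}=P*_{\form{v_3}}\bigl(\form{v_3}*\form{t}\bigr)=P*\form{t}.\qedhere\]
\end{proof}

The passage to mapping class groups is the same as in~\cite{BKK}, and uses the following result.

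\begin{thm}[Koberda~\cite{Koberda}]\label{t:twist}
Consider finitely many pairwise non-isotopic essential simple closed curves on a finite type surface without boundary and with complexity at least two. For all large $N$, the $N$th powers of their Dehn twists generate a group whose only defining relations say that twists about disjoint curves commute.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:mod}, assuming Theorem~\ref{t:main}]
Cap each boundary circle of $S$ by a disk with one marked point, obtaining a surface $\hat S$ of the same complexity. The homomorphism $\Mod(S)\to\Mod(\hat S)$ has finite index image, and its kernel is the central subgroup generated by the boundary twists~\cite[Section 3.6]{FM}.

If $c(S)\ge2$, then the curve graph of $\hat S$ is connected and has infinite diameter~\cite{MM}. Take four consecutive vertices of a geodesic, and realize these curves in $S$. The $N$th powers of their twists define a homomorphism $A(P_4)\to\Mod(S)$. For large $N$ it is injective, since its composition with the map to $\Mod(\hat S)$ is injective by Theorem~\ref{t:twist}. So Theorem~\ref{t:main} excludes a virtual embedding.

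If $c(S)\le1$, then $\hat S$ is a sphere with at most four marked points or a torus with at most one. In these cases $\Mod(\hat S)$ is virtually free of finite, possibly zero, rank~\cite[Chapter 2]{FM}. Central extensions of free groups split, so $\Mod(S)$ is virtually $F\times\Z^k$ with $F$ free of finite rank. The compactly supported $C^\infty$ diffeomorphisms of an open interval contain a nonabelian free group~\cite{Grabowski}. Thus the $k+1$ factors can act faithfully on $k+1$ disjoint intervals of $M$.
\end{proof}

By a \emph{nontrivial free product} we mean a group $P*Q$ with $P\ne1\ne Q$. We need two standard properties of such groups.

\begin{lem}\label{l:free}
Let $G$ be a nontrivial free product.
\begin{enumerate}
\item Each nontrivial normal subgroup $N$ of $G$ contains an element $g\ne1$ whose centralizer in $G$ is infinite cyclic.
\item If $G$ acts faithfully on a finite union of invariant sets, then it acts faithfully on one of them.
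\end{enumerate}
\end{lem}

\begin{proof}
(1) Some $g\in N$ is not conjugate into a factor. Indeed, if $N$ contains an element $p\ne1$ of one factor, we take $g=[p,q]$ with $q\ne1$ in the other. Now $g$ has an axis in the Bass--Serre tree, and the centralizer of $g$ acts on this axis by translations. This action is faithful because edge stabilizers are trivial.

(2) By considering kernels, it suffices to show that two nontrivial normal subgroups $N$ and $N'$ intersect nontrivially. If they do not, then they commute. For $g\in N$ as in (1), the groups $\form g$ and $N'$ are then nontrivial subgroups of one infinite cyclic group, and so they intersect nontrivially after all.
\end{proof}

\section{Background from one--dimensional dynamics}\label{s:dyn}

In this section and the next, $M$ is $[0,1]$ or $S^1=\R/\Z$. We write $\Fix G$ for the set of points fixed by all elements of a group $G$. Proofs of the following three results can be found in~\cite{Navas}.

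\begin{thm}[H\"older's Theorem]
A group of orientation--preserving homeomorphisms acting freely on an open interval is abelian.
\end{thm}

\begin{thm}[Denjoy's Theorem]
An element of $\Diffb(S^1)$ either has a periodic point or is topologically conjugate to an irrational rotation.
\end{thm}

\begin{thm}[Kopell's Lemma]
Let $f,g\in\Diffb([0,1])$ commute. If $g$ has a fixed point in $(0,1)$ and $f$ has none, then $g=1$.
\end{thm}

Kopell's Lemma applies to any invariant open interval of $M$ after its two ends are added. This includes the complement of a point in $S^1$.

\begin{lem}\label{l:disj}
Every copy of $F_2\times\Z$ in $\Diffb(M)$ contains two nontrivial elements with disjoint supports.
\end{lem}

\begin{proof}
Write the group as $\form{f,g}\times\form z$. We first replace $f,g,z$ by positive powers so that each has a fixed point; only $M=S^1$ needs an argument. A homeomorphism commuting with an irrational rotation commutes with all rotations, and hence is a rotation. As $[f,g]\ne1$, Denjoy's Theorem shows that $z$ has a periodic point. After passing to a power, $\Fix z$ is a nonempty proper closed set invariant under $f$ and $g$. So neither $f$ nor $g$ is conjugate to an irrational rotation, and they too have powers with fixed points.

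Let $J$ be a component of $\supp z$. Then $fJ$ is also such a component. Suppose $fJ\ne J$. Then $J$ and $fJ$ lie in a single component $K$ of $\supp f$, which must therefore contain a fixed point of $z$. Since $z$ permutes the components of $\supp f$, it preserves $K$. By Kopell's Lemma $z$ is the identity on $K$, contradicting $J\subseteq K$. Thus $fJ=J$, and likewise $gJ=J$.

By Kopell's Lemma again, an element of $\form{f,g}$ with a fixed point in $J$ is the identity on $J$. H\"older's Theorem now shows that $[f,g]$ is the identity on $J$. Hence $z$ and $[f,g]$ have disjoint supports.
\end{proof}

\begin{lem}\label{l:global}
Let $G\le\Homeo_+(M)$ be a nontrivial free product with $\Fix G\ne\varnothing$. If $h\in G$ is the identity in a neighborhood of $\Fix G$, then $h=1$.
\end{lem}

\begin{proof}
Suppose $h\ne1$. The components of $M\setminus\Fix G$ are $G$--invariant open intervals, and finitely many of them cover the compact set $\overline{\supp h}$. On the complement of these intervals, $h$ acts trivially. So by Lemma~\ref{l:free}(2), the group $G$ acts faithfully on one of them, say $J$. From now on we regard $G$ as a subgroup of $\Homeo_+(J)$.

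The compactly supported elements of $G$ form a normal subgroup containing $h$. By Lemma~\ref{l:free}(1), some $g\ne1$ with cyclic centralizer is supported in an interval $[x,y]\subseteq J$. There is $u\in G$ with $ux>y$, since otherwise $\sup Gx$ would be a point of $J$ fixed by $G$. Then $g$ and $ugu^{-1}$ have disjoint supports, so they generate a copy of $\Z^2$ in the centralizer of $g$. This is a contradiction.
\end{proof}

\section{The Longest Jump Lemma}\label{s:jump}

\begin{proof}[Proof of Lemma~\ref{l:jump}]
Put $\Sigma=\{a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}\}$. By~\eqref{e:disj}, each $s\in\Sigma$ has a \emph{partner} among $a,b,c,d$ whose support is disjoint from $\supp s$. Spell out
\[w=[[a,c],[b,d]]=s_{16}\cdots s_1,\qquad s_i\in\Sigma,\]
and call the points $x_i=s_i\cdots s_1x$, for $0\le i\le16$, the \emph{trajectory} of $x=x_0$. Erasing all occurrences of one generator and its inverse leaves a freely trivial word. Therefore:
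\begin{equation}\label{e:erase}
\text{if a generator fixes the trajectory of $x$ pointwise, then $wx=x$.}
\end{equation}

Let $p$ be a common fixed point. If some generator is the identity near $p$, then by continuity~\eqref{e:erase} applies to all $x$ near $p$, and we are done. Otherwise, each $s\in\Sigma$ has fixed points accumulating at $p$, namely the points moved by its partner. Hence $s'(p)=1$. We work in a coordinate interval $U$ which is a neighborhood of $p$ in $M$, and on which $|s'-1|<1/32$ for all $s\in\Sigma$.

For $x$ near $p$, set
\[\delta=\max_{s\in\Sigma}|sx-x|,\qquad B=\{y\in M: |y-x|\le32\delta\}.\]
As $x\to p$ we have $\delta\to0$. So for all $x$ close enough to $p$, the interval $B$ and its images under $\Sigma$ lie in $U$. Fix such an $x$. If $\delta=0$, then $wx=x$. If $\delta>0$, the Mean Value Theorem gives
\begin{equation}\label{e:mvt}
|(sy-y)-(sx-x)|<\delta\qquad\text{for all $s\in\Sigma$ and $y\in B$.}
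\end{equation}
In particular, each letter moves each point of $B$ by less than $2\delta$. By induction $|x_i-x|\le2i\delta$ for $i\le16$, so the trajectory of $x$ stays in $B$.

Now choose $s\in\Sigma$ with $|sx-x|=\delta$. By~\eqref{e:mvt}, the map $s$ has no fixed point in $B$. Its partner is thus the identity on $B$, and $wx=x$ by~\eqref{e:erase}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{prop}\label{p:abcd}
Let $M$ be connected, and let $a,b,c,d\in\Diff^1_+(M)$ be nontrivial elements satisfying~\eqref{e:disj}. Then $G=\form{a,b,c,d}$ is not the free product of its subgroups $\form{a,b}$ and $\form{c,d}$.
\end{prop}

\begin{proof}
Suppose it is. If $\Fix G\ne\varnothing$, then Lemmas~\ref{l:jump} and~\ref{l:global} give
\[1=[[a,c],[b,d]]=a\,c\,a^{-1}c^{-1}b\,d\,b^{-1}(d^{-1}c)\,a\,c^{-1}a^{-1}d\,b\,d^{-1}b^{-1}.\]
Since $c\ne d$, the right-hand side alternates between nontrivial elements of the two factors. This is a contradiction.

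Now assume $\Fix G=\varnothing$. The disjoint nonempty open sets $\supp c$ and $\supp d$ cannot cover $M$, so $c$ and $d$ have a common fixed point. By~\eqref{e:disj} this point is also fixed by $a$ or $b$, say by $b$. The subgroup $H=\form b*\form{c,d}$ then satisfies
\[\varnothing\ne\Fix H\subseteq\supp a.\]
But $b$ is the identity on the open set $\supp a$. Lemma~\ref{l:global}, applied to $H$, gives the contradiction $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Section~\ref{s:alg}, it is enough to rule out a subgroup $\Lambda=P*\form t$ of $\Diffb(M)$, where $P\cong F_2\times\Z$ and $\form t\cong\Z$. The elements preserving each component of $M$ form a finite index subgroup, which contains another copy of $\Lambda$. Applying Lemma~\ref{l:free}(2) to this copy, we may assume that $M$ is connected.

Lemma~\ref{l:disj} provides nontrivial $a,b\in P$ with disjoint supports. Then $c=tat^{-1}$ and $d=tbt^{-1}$ also have disjoint supports. The subgroups $P$ and $tPt^{-1}$ generate their free product, and hence so do $\form{a,b}$ and $\form{c,d}$. This contradicts Proposition~\ref{p:abcd}.
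\end{proof}

\begin{rem}\label{r:abt}
The $abt$--Lemma follows in the same way. If $a$ and $b$ have disjoint supports and $\form{a,b,t}\cong\Z^2*\Z$, then the natural surjection $\Z^2*\Z\to\form{a,b,t}$ is an isomorphism, because $\Z^2*\Z$ is Hopfian. Proposition~\ref{p:abcd} excludes this when applied to $a$, $b$, $tat^{-1}$ and $tbt^{-1}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BKK} H.~Baik, S.~Kim and T.~Koberda, \emph{Unsmoothable group actions on compact one-manifolds}, J. Eur. Math. Soc. \textbf{21} (2019), 2333--2353. arXiv:1601.05490.

\bibitem{Bonatti} C.~Bonatti, \emph{Un point fixe commun pour des diff\'eomorphismes commutants de $S^2$}, Ann. of Math. (2) \textbf{129} (1989), 61--69.

\bibitem{BS} M.~G. Brin and C.~C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. \textbf{79} (1985), 485--498.

\bibitem{FF1} B.~Farb and J.~Franks, \emph{Groups of homeomorphisms of one-manifolds, I: Actions of nonlinear groups}, preprint, 2001.

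\bibitem{FF3} B.~Farb and J.~Franks, \emph{Groups of homeomorphisms of one-manifolds, III: Nilpotent subgroups}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1467--1484.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Grabowski} J.~Grabowski, \emph{Free subgroups of diffeomorphism groups}, Fund. Math. \textbf{131} (1988), 103--121.

\bibitem{KK} S.~Kim and T.~Koberda, \emph{Free products and the algebraic structure of diffeomorphism groups}, J. Topol. \textbf{11} (2018), 1054--1076. arXiv:1707.06115.

\bibitem{KKbook} S.~Kim and T.~Koberda, \emph{Structure and regularity of group actions on one-manifolds}, Springer Monographs in Mathematics, Springer, 2021. arXiv:2106.15532.

\bibitem{KKR} S.~Kim, T.~Koberda and C.~Rivas, \emph{Direct products, overlapping actions, and critical regularity}, J. Mod. Dyn. \textbf{17} (2021), 285--304. arXiv:2010.05722.

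\bibitem{Koberda} T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.

\bibitem{MM} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{Navas} A.~Navas, \emph{Groups of circle diffeomorphisms}, Chicago Lectures in Mathematics, University of Chicago Press, 2011.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Thurston} W.~P. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974), 347--352.

\end{thebibliography}

\end{document}
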